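\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.4cm}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\inter}{{\rm int}}
\newcommand{\supp}{{\rm supp}}

\begin{document}
\title[Spectral representations and twisted faces]{Spectral
  representations, twisted faces and Winter's tensegrity conjecture
  for convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C25 (Primary) 52B11, 05C50, 05C62 (Secondary)}

\begin{abstract}
  In this article, we compare convex polytopes with the same graph.
  Winter conjectured that it is impossible to shorten the edges of a
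  polytope while moving its vertices away from an interior point, even
  if the combinatorial type and the dimension may change. We prove
  that this is false in every dimension $d \ge 4$. Our
  four-dimensional counterexample has eight vertices and explicit
  coordinates. Viewing a polytope as a spectral representation of its
  graph, we also prove the conjecture in new cases, and we show that
  twisting a single face turns every flag simplicial polytope of
  dimension at least three into a counterexample.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper is concerned with the interplay between the edge lengths of
a convex polytope and the distances of its vertices from an interior
point. Our main result (Theorem \ref{thm:main} below) disproves a
conjecture of Winter \cite{Win24} on this interplay. In Section
\ref{subsec:spec}, we use random walks with variable transition
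probabilities to find out which pairs of polytopes cannot violate the
conjecture. In Section \ref{subsec:twist}, we explain how to construct
pairs which do.

\subsection{Basic notation for polytopes}

All polytopes are convex, have dimension at least two, and have
non-empty interior in their ambient space. Their vertices are labelled
by a finite set $V$, and the vertices of $P,Q,R$ are denoted by
$p_i,q_i,r_i$. The {\em graph} $G=(V,E)$ of $P$ consists of the pairs
$\{i,j\}$ for which $[p_i,p_j]$ is an edge. In dimension four and
higher, the graph determines neither the face lattice nor the
dimension. Two polytopes $P$ and $Q$ are {\em congruent} if an
orthogonal map takes each $p_i$ to $q_i$ or, equivalently, if $\langle
p_i,p_j \rangle = \langle q_i,q_j \rangle$ for all $i,j \in V$. We say
that $P$ is an {\em affine image} of $R$ if an affine map takes each
$r_i$ to $p_i$.

\begin{dfn}
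  Let $P \subset \R^d$ and $Q \subset \R^e$ have the same graph
  $(V,E)$. We call $Q$ {\em at least as tight} as $P$ if
  \begin{align*}
    \Vert q_i-q_j \Vert &\le \Vert p_i-p_j \Vert
    && \text{for all $\{i,j\} \in E$,} \\
    \Vert q_i \Vert &\ge \Vert p_i \Vert && \text{for all $i \in V$.}
  \end{align*}
  If all these inequalities are strict, $Q$ is {\em strictly tighter}
  than $P$.
\end{dfn}

\subsection{Winter's conjectures}

The following two statements were proposed in \cite{Win24}. The first
one implies the second.

\begin{conj}[Tensegrity conjecture] \label{conj:tens}
  Let $P \subset \R^d$ and $Q \subset \R^e$ have the same graph, and
  let $0 \in \inter(Q)$. If $Q$ is at least as tight as $P$, then $P$
  and $Q$ are congruent.
\end{conj}

\begin{conj}[Reconstruction conjecture] \label{conj:rec}
  Let $P \subset \R^d$ and $Q \subset \R^e$ have the same graph and
  contain the origin in their interiors. If corresponding edges have
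  equal lengths and corresponding vertices have equal norms, then $P$
  and $Q$ are congruent.
\end{conj}

Winter proved Conjecture \ref{conj:tens} for centrally symmetric
polytopes, for small perturbations of a given polytope, and for
combinatorially equivalent polytopes. The last case covers dimensions
two and three. He also observed, by twisting the skeleton of a cube,
that the statement fails if $Q$ is replaced by an arbitrary embedding
of the graph. That embedding is not the skeleton of a convex polytope
and, to our knowledge, the conjecture itself has remained open. We
settle it as follows.

\begin{thm} \label{thm:main}
  For every $d \ge 4$, there are polytopes $P,Q \subset \R^d$ with the
  same graph, both containing the origin in their interiors, such that
  $Q$ is strictly tighter than $P$. For $d=4$, the graph can be chosen
  to be the complete graph $K_8$ with three disjoint edges removed.

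  Consequently, Conjecture \ref{conj:tens} is false, and four is the
  smallest dimension in which it fails.
\end{thm}

Here is the four-dimensional pair. Let $u_1,u_2,u_3 \in \R^2$ be unit
vectors with $u_1+u_2+u_3=0$, and let $\epsilon = 1/1000$. The labels
are $s_1,s_2,s_3,t_1,t_2,t_3,a_+,a_-$, and the vertices in $\R^2
\times \R \times \R$ are
\begin{equation} \label{eq:coord}
\begin{array}{c|l|l}
  & \qquad P & \qquad Q \\ \hline
  s_i & (100\,u_i,\ 0,\ 0) & ((100-\epsilon)\,u_i,\ -1,\ -\epsilon) \\
  t_1 & (-100\,u_1,\ 120,\ 50) & (-104\,u_1,\ 127,\ -\epsilon) \\
  t_2 & (-100\,u_2,\ 130,\ 0) & (-104\,u_2,\ 127,\ -\epsilon) \\
  t_3 & (-100\,u_3,\ 120,\ -50) & (-104\,u_3,\ 127,\ -\epsilon) \\
  a_\pm & (0,\ -100,\ \pm 100) & (0,\ -51 \pm \epsilon,\ 132)
\end{array}
\end{equation}
The three missing edges are $\{s_i,t_i\}$. The six vertices $s_i,t_i$
form an octahedral facet of $Q$, whereas they do not lie in a
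hyperplane in $P$. We will see next that a phenomenon of this kind
cannot be avoided.

\subsection{Spectral representations} \label{subsec:spec}

Our approach resembles an idea of Ivrissimtzis and Peyerimhoff
\cite{IP13}. They adapt the transition probabilities of a random walk
to a given orbit of a finite reflection group, in such a way that the
coordinates of the orbit become eigenfunctions of the second highest
eigenvalue. They also show that squared edge lengths describe the
first variation of this eigenvalue. A question about edge lengths
thereby becomes a question about weights on the edges. Related
dualities appear in \cite{Con82,GHW08}.

In the absence of symmetry, suitable weights were found by Lov\'asz
\cite{Lov01} in dimension three and by Izmestiev \cite{Izm10} in all
dimensions. Let $R$ be a polytope and $x \in \inter(R)$. The polar
polytope of $R-x$ is the union of the pyramids with apex $0$ over its
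facets. Let $\alpha_i(x)$ be the fraction of its volume taken by the
pyramid over the facet dual to $r_i$. The numbers $\alpha_i(x)$ are
the {\em Wachspress coordinates} of $x$. There is a random walk on the
graph of $R$ with stationary distribution $\alpha(x)$ for which $R-x$
is, up to a linear map, the spectral representation of the second
highest eigenvalue (see Lemma \ref{lem:rayleigh}). This leads to the
following criterion.

\begin{prop} \label{prop:crit}
  Let $P,Q,R$ have the same graph, let $P$ be an affine image of $R$,
  and let $Q$ be at least as tight as $P$. If $\sum_i \alpha_i(x) q_i
  = 0$ for some $x \in \inter(R)$, then $P$ and $Q$ are congruent.
\end{prop}

The case $R=P$ is the central step in \cite{Win24}, and our proof
follows Winter's. The freedom to choose a third polytope $R$ allows us
to compare different combinatorial types.

\begin{thm} \label{thm:pos}
  Let $P$ and $Q$ satisfy the assumptions of Conjecture
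  \ref{conj:tens}. Suppose that $P$ is an affine image of a polytope
  $R$ with the same graph, and that the label set of every facet of
  $Q$ is the label set of a face of $R$. Then $P$ and $Q$ are
  congruent.
\end{thm}

\begin{cor} \label{cor:pos}
  Conjecture \ref{conj:tens} holds in each of the following cases.
  \begin{itemize}
  \item[(a)] One of $P,Q$ is an affine image of a polytope which has
    the same labelled face lattice as the other.
  \item[(b)] One of $P,Q$ has dimension at most three.
  \item[(c)] A group of permutations of $V$ acts on both $P$ and $Q$
    by orthogonal maps and fixes no non-zero vector of $\R^e$.
  \end{itemize}
\end{cor}

\begin{rmks}
  (a) The first case applies, in either order, to a combinatorial cube
  and a neighbourly cubical polytope with the same graph as
  constructed by Joswig and Ziegler \cite{JZ00}, since the latter is a
  projection of a deformed cube.

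  (b) The second case is due to Winter. The third extends his result
  on central symmetry. It includes the vertex transitive polytopes
  studied in \cite{IP13}, as long as both polytopes carry the group
  action.
\end{rmks}

\subsection{Twisting a face} \label{subsec:twist}

Let $Q$ be a two-fold pyramid over a polytope $F$. Its graph, denoted
by $G_F^{++}$, is the graph of $F$ together with two new vertices
which are adjacent to each other and to all old vertices. Suppose that
the vertices of $P$ labelled by $F$ form an affine image of $F$. Then
$P$ is an affine image of $Q$, and the conjecture holds by Corollary
\ref{cor:pos}(a). A counterexample must therefore {\em twist} the face
$F$. The next result shows that this is possible for a large class of
polytopes $F$.

\begin{thm} \label{thm:twist}
  Let $F$ be a simplicial polytope of dimension $m \ge 3$. Suppose
  that $F$ has a facet $S$ such that no vertex outside $S$ is adjacent
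  to all vertices of $S$. Then there are a simplicial polytope $P
  \subset \R^{m+1}$ and a polytope $Q \subset \R^{m+2}$, both with
  graph $G_F^{++}$ and with the origin in their interiors, such that
  $Q$ is strictly tighter than $P$.
\end{thm}

The assumption is satisfied by every facet of a {\em flag} simplicial
polytope, i.e., one in which every clique spans a face. Examples are
the cross-polytopes and the icosahedron.

\begin{rmks}
  (a) The construction rests on the mechanism behind the
  Perron-Frobenius theorem: replacing a vector valued function by its
  modulus lowers its energy, whatever the positive weights are. We
  rotate the vertices of $F$ about the facet $S$ by distinct angles.
  Taking the modulus of the component normal to $S$ undoes this twist.
  It preserves all norms and shortens the edges of $F$ disjoint from
  $S$, and this gain is then distributed over the remaining edges.
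  Folding arguments for spectral embeddings were used earlier in
  \cite{GHW08}.

  (b) The pair \eqref{eq:coord} arises in this way from the
  octahedron, with the additional feature that $Q$ fits into $\R^4$.

  (c) By Proposition \ref{prop:crit}, the map $x \mapsto \sum_i
  \alpha_i(x) q_i$ from $\inter(P)$ to $Q$ misses the origin in all
  our examples. Its surjectivity, on which Winter's proof for
  combinatorially equivalent polytopes is based, is thus not a
  consequence of having the same graph.
\end{rmks}

\subsection{The reconstruction conjecture}

We do not settle Conjecture \ref{conj:rec} in general. The following
result shows that it holds for the polytopes $P$ in Theorem
\ref{thm:twist}, so that the two conjectures behave differently.

\begin{prop} \label{prop:rec}
  Conjecture \ref{conj:rec} holds if, on every facet of $P$, the
  correspondence $p_i \mapsto q_i$ extends to an affine map. In
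  particular, it holds if one of the two polytopes is simplicial.
\end{prop}

\subsection{Structure of the article}

Section \ref{sec:general} contains the proofs of Propositions
\ref{prop:crit} and \ref{prop:rec}, of Theorem \ref{thm:pos} and of
Corollary \ref{cor:pos}. Theorem \ref{thm:twist} is proved in Section
\ref{sec:twist}. In Section \ref{sec:main}, we verify the example
\eqref{eq:coord} directly and deduce Theorem \ref{thm:main}.

\section{Proofs of the general results} \label{sec:general}

We begin by stating the result of Izmestiev. Let $R \subset \R^m$ be a
polytope with graph $(V,E)$ and let $x \in \inter(R)$. For $c \in
\R^V$ close to ${\mathbf 1} = (1,\dots,1)$, put
$$ v(c) = {\rm vol}\, \{ y \in \R^m \mid \langle y,r_i-x \rangle \le c_i
\ \text{for all $i \in V$} \}. $$

\begin{thm}[\cite{Izm10}] \label{thm:izm}
  The function $v$ is twice continuously differentiable near ${\mathbf
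    1}$, and its Hessian $H$ at ${\mathbf 1}$ has the following
  properties. For $i \neq j$, we have $H_{ij} > 0$ if $\{i,j\} \in E$
  and $H_{ij}=0$ otherwise. The matrix $H$ has exactly one positive
  eigenvalue, counted with multiplicity. Its kernel consists of the
  functions $i \mapsto \langle b,r_i-x \rangle$ with $b \in \R^m$.
\end{thm}

Let $M = H/(m(m-1)v({\mathbf 1}))$. Since $v$ is homogeneous of degree
$m$, Euler's identity gives
$$ \sum_j M_{ij} = \frac{\partial_i v({\mathbf 1})}{m\, v({\mathbf 1})}
= \alpha_i(x). $$
The numbers $\alpha_i = \alpha_i(x)$ are positive, add up to one and
depend continuously on $x$. The description of the kernel shows that
$\sum_i \alpha_i r_i = x$. For a map $f: V \to \R^k$, we define the
energy
$$ \E(f) = \sum_{\{i,j\} \in E} M_{ij} \Vert f_i-f_j \Vert^2. $$
Up to a constant factor, this is the Dirichlet form of a lazy random
walk with transition probabilities proportional to $M_{ij}/\alpha_i$.
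The next lemma, which is also the main tool in \cite{Win24}, is the
Rayleigh principle for its second highest eigenvalue.

\begin{lem} \label{lem:rayleigh}
  Every map $f: V \to \R^k$ satisfies
  $$ \E(f) \ge \sum_i \alpha_i \Vert f_i \Vert^2 -
  \Big\Vert \sum_i \alpha_i f_i \Big\Vert^2. $$
  Equality holds if and only if $f_i$ is an affine function of $r_i$.
\end{lem}

{\bf Proof:} It suffices to consider $k=1$. Both sides are unchanged
when a constant is added to $f$, so we may assume $\sum_i \alpha_i f_i
= 0$, i.e., ${\mathbf 1}^\top M f = 0$. Expanding the squares yields
$$ \E(f) = \sum_i \alpha_i f_i^2 - f^\top M f. $$
We have ${\mathbf 1}^\top M {\mathbf 1} = 1$, and $M$ has only one
positive eigenvalue. Hence $M$ is negative semidefinite on the
$M$-orthogonal complement of ${\mathbf 1}$. Thus $f^\top M f \le 0$,
with equality if and only if $Mf=0$. The claim follows from the
description of the kernel in Theorem \ref{thm:izm}. \EPf

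The cases of equality will be handled with the following observation.

\begin{lem} \label{lem:quadric}
  Let $R \subset \R^m$ be a polytope or a segment, with non-empty
  interior, and let $A,B$ be affine maps from $\R^m$ to Euclidean
  spaces. Suppose that $\Vert A r_i \Vert = \Vert B r_i \Vert$ for all
  vertices, and that $\Vert A r_i - A r_j \Vert = \Vert B r_i - B r_j
  \Vert$ for all edges. Then $\langle Az,Az' \rangle = \langle Bz,Bz'
  \rangle$ for all $z,z' \in \R^m$.
\end{lem}

{\bf Proof:} The polynomial $\psi(z) = \Vert Az \Vert^2 - \Vert Bz
\Vert^2$ has degree at most two. On the line through an edge, it has
two zeros and no quadratic term, so it vanishes on this line. The edge
directions at a vertex span $\R^m$, and therefore $\nabla \psi$
vanishes at every vertex. As $\nabla \psi$ is affine, we conclude that
$\psi = 0$. The vanishing of the quadratic part of $\psi$ gives $\Vert
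Az-Az' \Vert = \Vert Bz-Bz' \Vert$, and the lemma follows by
polarisation. \EPf

{\bf Proof of Proposition \ref{prop:crit}:} We use the weights of $R$
at the point $x$. Lemma \ref{lem:rayleigh} applies to $q$, which has
mean zero, and it applies with equality to $p$. Since $Q$ is at least
as tight as $P$, we obtain
$$ \sum_i \alpha_i \Vert q_i \Vert^2 \le \E(q) \le \E(p)
\le \sum_i \alpha_i \Vert p_i \Vert^2
\le \sum_i \alpha_i \Vert q_i \Vert^2. $$
Thus equality holds throughout. The first equality shows that $Q$ is
an affine image of $R$. As all weights are positive, the second and
the last show that edge lengths and vertex norms of $P$ and $Q$
coincide. Lemma \ref{lem:quadric} finishes the proof. \EPf

{\bf Proof of Theorem \ref{thm:pos}:} Define $\varphi: \inter(R) \to
\R^e$ by $\varphi(x) = \sum_i \alpha_i(x) q_i$. By Proposition
\ref{prop:crit}, it is enough to find a zero of $\varphi$.

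Map the vertex barycentre of each proper face of $Q$ to the barycentre
of the vertices of $R$ with the same labels, and extend affinely over
the barycentric subdivision. This defines a continuous map $\iota:
\partial Q \to R$. Fix $x_0 \in \inter(R)$ and put $\iota_t(y) =
(1-t)\iota(y) + t x_0 \in \inter(R)$ for $0 < t < 1$.

Let $W$ be a facet of $Q$ with label set $I$. By assumption, there is
an affine function $\ell$ with $\ell(r_i)=0$ for $i \in I$ and
$\ell(r_i)>0$ otherwise. For $y \in W$, we have $\ell(\iota(y))=0$,
and therefore
$$ \sum_{i \notin I} \alpha_i(\iota_t(y))\, \ell(r_i) =
\ell(\iota_t(y)) = t\, \ell(x_0). $$
Consequently, $\varphi(\iota_t(y))$ lies within distance $Ct$ of $W$,
for a constant $C$ independent of $t$, $y$ and $W$. For small $t$, the
$Ct$-neighbourhood of each facet is a convex set which avoids the
origin. Hence $\varphi \circ \iota_t$ is homotopic in $\R^e \setminus
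\{0\}$ to the inclusion of $\partial Q$. This inclusion is not
null-homotopic, because $0 \in \inter(Q)$. Since $\varphi \circ
\iota_t$ factors through the convex set $\inter(R)$, the map $\varphi$
must have a zero. \EPf

{\bf Proof of Corollary \ref{cor:pos}:} (a) If $P$ is an affine image
of a polytope $R$ with the face lattice of $Q$, Theorem \ref{thm:pos}
applies directly. Suppose instead that $Q$ is an affine image of a
polytope with the face lattice of $P$. Preimages of faces are faces,
so Theorem \ref{thm:pos} applies with $R=P$.

(b) The common graph is planar. The graph of a polytope of dimension
at least four contains a subdivision of $K_5$, and in dimensions two
and three the graph determines the face lattice (see \cite{Gru03} for
both facts). So we are in case (a).

(c) Let $R=P$, and let $x$ be the barycentre of its vertices. Then
$\alpha(x)$ is invariant under the group. Hence $\sum_i \alpha_i(x)
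q_i$ is a fixed vector and must vanish. Now apply Proposition
\ref{prop:crit}. \EPf

{\bf Proof of Proposition \ref{prop:rec}:} The affine hull of a facet
$W$ of $P$ avoids the origin, so the affine map on $W$ extends to a
linear map $L_W: \R^d \to \R^e$. By Lemma \ref{lem:quadric}, applied
to $W$, this map preserves inner products. The maps belonging to two
facets agree on the cone over their intersection. Together, they
define a continuous map $L: \R^d \to \R^e$ with $L p_i = q_i$, which
is isometric on each of finitely many convex cones covering $\R^d$.
Cutting a segment into pieces contained in these cones, we see that
$L$ does not increase distances. As the vertex norms agree, it follows
that
$$ \langle q_i,q_j \rangle \ge \langle p_i,p_j \rangle \qquad
\text{for all $i,j \in V$.} $$
We conclude with the classical argument from the proof of Kirszbraun's
theorem. Choose $\beta_i > 0$ with $\sum_i \beta_i q_i = 0$. Then
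$$ 0 = \sum_{i,j} \beta_i \beta_j \langle q_i,q_j \rangle \ge
\sum_{i,j} \beta_i \beta_j \langle p_i,p_j \rangle \ge 0, $$
so all inner products agree. The last assertion holds because the
assumptions of Conjecture \ref{conj:rec} are symmetric in $P$ and
$Q$. \EPf

\section{Proof of Theorem \ref{thm:twist}} \label{sec:twist}

We write the points of $\R^{m+1} = \R^{m-1} \times \R \times \R$ as
$(x,h,w)$. Place $F$ in the hyperplane $w=0$, with $S$ contained in
$h=0$ and with the origin in the relative interior of $S$. We use the
letter $S$ also for the label set of this facet, and we let $T$ be the
set of the remaining labels. The vertices of $F$ are then
$(x_i,h_i,0)$, where $h_i=0$ for $i \in S$ and, without loss of
generality, $h_i>0$ for $i \in T$. We repeatedly use the fact that a
small perturbation of the vertices of a simplicial polytope does not
change its face lattice.

\begin{lem} \label{lem:P0}
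  For sufficiently small $\eta>0$, the convex hull $P_0$ of $F$ and
  the two points $a_\pm = (0,-\eta,\pm 1)$ is a simplicial polytope
  with graph $G_F^{++}$, and $0 \in \inter(P_0)$.
\end{lem}

{\bf Proof:} Each facet $W \neq S$ of $F$ is defined by an inequality
$f_W(x,h) \le 1$ with $f_W$ linear. For small $\eta$, we have $c_W =
1-f_W(0,-\eta) > 0$. The inequality
$$ f_W(x,h) \pm c_W w \le 1 $$
then holds at all given points, with equality exactly at $a_\pm$ and
the vertices of $W$. Similarly, each facet $U$ of the simplex $S$ is
defined within $S$ by an inequality $g_U(x) \le 1$ with $g_U$ linear.
For small $\eta$, the inequality
$$ g_U(x) - h/\eta \le 1 $$
holds at all given points, with equality exactly at $a_+$, $a_-$ and
the vertices of $U$. We have thus found the simplex facets $W \cup
\{a_+\}$, $W \cup \{a_-\}$ and $U \cup \{a_+,a_-\}$ of $P_0$.

Each ridge of one of these facets lies in two of them. Indeed, $W$
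lies in $W \cup \{a_+\}$ and $W \cup \{a_-\}$. A ridge of $F$ lies
either in two facets different from $S$, or in one such facet and in
$S$, in which case it is one of the faces $U$. Finally, each facet of
$U$ lies in exactly two facets of $S$. Since the dual graph of a
polytope is connected, our list of facets is complete.

As $m \ge 3$, every vertex and every edge of $F$ lies in a facet
different from $S$. The graph of $P_0$ is therefore $G_F^{++}$. The
origin satisfies all facet inequalities strictly. \EPf

{\bf Proof of Theorem \ref{thm:twist}:} Fix $\eta$ as in Lemma
\ref{lem:P0}. Choose pairwise distinct small angles $\theta_i$, $i \in
T$, with $|\tan \theta_i| < \eta$. Let $P$ be obtained from $P_0$ by
replacing the vertices labelled by $T$ with
$$ p_i = (x_i,\ h_i \cos \theta_i,\ h_i \sin \theta_i). $$
If the angles are small enough, $P$ is simplicial with graph
$G_F^{++}$, and $0 \in \inter(P)$.

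Next we consider configurations $(q_i)$ with $\Vert q_i \Vert = \Vert
p_i \Vert$ for all labels. For such a configuration, an edge $\{i,j\}$
is strictly shorter than in $P$ if and only if $\langle q_i,q_j
\rangle > \langle p_i,p_j \rangle$. In this case we call the edge {\em
  slack}. We start with the untwisted vertices $q_i = (x_i,h_i,0)$ of
$F$, and we place both apices at the point $(0,0,r)$, where $r =
\sqrt{1+\eta^2}$.

The edges within $T$ are slack, since $h_i h_j > h_i h_j
\cos(\theta_i-\theta_j)$. The edges between $T$ and the apices are
slack, since $0 > h_i(-\eta \cos \theta_i \pm \sin \theta_i)$. The
edge between the apices is slack as well. All edges with an endpoint
in $S$ have the same length as in $P$. We make them slack by three
successive moves which preserve all norms. Each move is chosen so
small that slack edges remain slack and that the face lattice of $F$
is unchanged.

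\smallskip

{\em Edges between $S$ and $T$.} Let $i \in T$. By assumption, its
neighbours in $S$ form a proper subset of $S$. The origin lies in the
relative interior of the simplex $S$, so the corresponding vectors are
linearly independent. Since $h_i>0$, they stay independent when $q_i$
is added. Hence the hyperplane $w=0$ contains a vector $b$ with
$\langle b,q_i \rangle = 0$ and $\langle b,q_j \rangle = 1$ for all
neighbours $j \in S$ of $i$. Move $q_i$ slightly along its sphere in
the direction $b$, staying within $w=0$, and do this for all $i \in
T$.

\smallskip

{\em Edges within $S$.} For $j \in S$, replace $q_j$ by $(x_j \cos
\delta,\ -\Vert x_j \Vert \sin \delta,\ 0)$ with a small $\delta>0$.
For distinct $j,k \in S$, the inner product increases by
$$ \big( \Vert x_j \Vert \Vert x_k \Vert - \langle x_j,x_k \rangle \big)
\sin^2 \delta > 0. $$
The inner products between $S$ and the apices are still zero.

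\smallskip

{\em Edges between $S$ and the apices.} Move both apices to $(0,\ -r
\sin \gamma,\ r \cos \gamma)$ with a small $\gamma>0$. Their inner
product with $q_j$, $j \in S$, becomes $r \Vert x_j \Vert \sin \gamma
\sin \delta > 0$, whereas it is zero in $P$.

\smallskip

Now all edges are slack. Let $F'$ be the perturbed copy of $F$ in the
hyperplane $w=0$. We claim that the origin is in its relative
interior. A point $(0,c,0)$ with small $c>0$ lies in the relative
interior of $F$, and it lies in that of $F'$ if the moves are small
enough. On the other hand, the convex combination of the vertices of
$S$ which originally gave the origin now gives a point $(0,-c',0)$
with $c'>0$. This proves the claim.

Multiply the configuration by a factor slightly larger than one. Then
all norms are strictly larger, and all edges are strictly shorter,
than in $P$. Keep the name $F'$ for the rescaled polytope, now
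regarded as a subset of $\R^m$, and write $(y,z) \in \R^m \times \R$,
$z>0$, for the common position of the apices. For $\kappa>0$, let $Q
\subset \R^m \times \R \times \R$ be the convex hull of
$$ F' \times \{-\kappa\} \times \{0\}, \qquad (y,z,\kappa), \qquad
(y,z,-\kappa). $$
This is a two-fold pyramid over $F'$, so its graph is $G_F^{++}$. For
small $\kappa$, it is strictly tighter than $P$, and the point
$-\kappa y/z$ lies in the interior of $F'$. The origin is a positive
combination of $(-\kappa y/z,-\kappa,0)$ and the midpoint $(y,z,0)$ of
the apices. It is therefore a strictly positive combination of all
vertices of $Q$, i.e., $0 \in \inter(Q)$. \EPf

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

An {\em affine dependency} of a family of points $(p_i)_{i \in V}$ is
a vector $\lambda \in \R^V$ with $\sum_i \lambda_i = 0$ and $\sum_i
\lambda_i p_i = 0$. Let $\supp_+(\lambda) = \{ i \mid \lambda_i > 0
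\}$. We determine the graphs by a standard criterion from Gale duality
(see \cite{Gru03}). The points are distinct vertices of their convex
hull if and only if $|\supp_+(\lambda)| \ge 2$ for all non-zero
dependencies $\lambda$. In that case, $\{i,j\}$ is an edge if and only
if no dependency has $\supp_+(\lambda) = \{i,j\}$.

Throughout this section, $P$ and $Q$ are given by \eqref{eq:coord},
and we abbreviate $\sigma_i = \lambda_{s_i}$ and $\tau_i =
\lambda_{t_i}$. The graph $K_8$ without the three edges $\{s_i,t_i\}$
is denoted by $G$.

\begin{lem} \label{lem:P}
  The polytope $P$ has dimension four and graph $G$, and $0 \in
  \inter(P)$.
\end{lem}

{\bf Proof:} The five points labelled $s_1,s_2,s_3,a_+,a_-$ are
affinely independent. So $P$ has dimension four, and the space of
dependencies has dimension three. Substitution shows that it has the
following basis:
$$
\begin{array}{rrr|rrr|rr}
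  s_1 & s_2 & s_3 & t_1 & t_2 & t_3 & a_+ & a_- \\ \hline
  268 & 0 & 0 & 140 & -128 & -128 & -143 & -9 \\
  0 & 268 & 0 & -132 & 136 & -132 & -70 & -70 \\
  0 & 0 & 268 & -128 & -128 & 140 & -9 & -143
\end{array}
$$
The positive supports of these vectors are the three pairs
$\{s_i,t_i\}$. It remains to show that the positive support of every
non-zero dependency $\lambda$ contains one of these pairs or has at
least three elements.

By the table, $\lambda$ is determined by $\sigma \neq 0$, and
$$ \tau_i = \sigma_i - N, \qquad \text{where} \quad
N = \frac{32 \sigma_1 + 33 \sigma_2 + 32 \sigma_3}{67}. $$
Moreover, $\lambda_{a_+}$ and $\lambda_{a_-}$ are combinations of
$\sigma_1,\sigma_2,\sigma_3$ with strictly negative coefficients.

Let $N \ge 0$. If some $\tau_i$ is positive, then so is $\sigma_i$,
and we are done. Otherwise, $\sigma_i \le N$ for all $i$. Some
$\sigma_i$ is positive, because $N \ge 0$ and $\sigma \neq 0$, and
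hence $N>0$. The estimate $67N \le 32 \sigma_1 + 65 N$ now gives
$\sigma_1>0$, and likewise $\sigma_3>0$. Finally, $67 N \le 33
\sigma_2 + 64 N$ gives $\sigma_2>0$.

Let $N<0$. If some $\sigma_i$ is positive, then so is $\tau_i$, and we
are done. Otherwise, both $\lambda_{a_+}$ and $\lambda_{a_-}$ are
positive. In addition, $\max_i \sigma_i \ge \frac{67}{97} N > N$, so
that some $\tau_i$ is positive.

The barycentres of the three groups of vertices $s_i$, $t_i$ and
$a_\pm$ are the origin, $(0,\frac{370}{3},0)$ and $(0,-100,0)$. Hence
the origin is a strictly positive convex combination of all vertices.
\EPf

\begin{lem} \label{lem:Q}
  The polytope $Q$ has dimension four and graph $G$, and $0 \in
  \inter(Q)$.
\end{lem}

{\bf Proof:} Let $\lambda$ be a dependency, and put $C =
\tau_1+\tau_2+\tau_3$ and $\rho = 104/(100-\epsilon)$. Note that
$\frac{1}{2} < \rho < 2$. The last coordinate and the condition
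$\sum_i \lambda_i = 0$ give $\lambda_{a_+} + \lambda_{a_-} = 0$ and
$\sigma_1+\sigma_2+\sigma_3 = -C$. The third coordinate gives $128\,C
+ 2 \epsilon \lambda_{a_+} = 0$. The first two coordinates show that
$\sigma_i - \rho \tau_i$ does not depend on $i$. The dependencies are
therefore exactly the vectors with arbitrary $\tau \in \R^3$ and
$$ \sigma_i = \rho \tau_i - \frac{1+\rho}{3}\, C, \qquad
\lambda_{a_\pm} = \mp \frac{64}{\epsilon}\, C. $$
They form a space of dimension three, so $Q$ has dimension four.

If $C=0$, then $\supp_+(\lambda)$ is a union of pairs $\{s_i,t_i\}$,
and each single pair occurs. We show that $|\supp_+(\lambda)| \ge 3$
if $C \neq 0$.

Let $C>0$. Then $\lambda_{a_-}>0$, and some $\tau_i$ is positive. If
it is the only positive entry of $\tau$, then $\tau_i \ge C$, and
hence $\sigma_i \ge (2\rho-1)C/3 > 0$.

Let $C<0$. Then $\lambda_{a_+}>0$, and some $\sigma_i$ is positive. If
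it is the only positive entry of $\sigma$, then $\sigma_i \ge |C|$,
and hence $\rho \tau_i \ge (2-\rho)|C|/3 > 0$.

The barycentres of the three groups of vertices are
$(0,-1,-\epsilon)$, $(0,127,-\epsilon)$ and $(0,-51,132)$. Let $\gamma
= \epsilon/(132+\epsilon)$ and $\beta = (1+50\gamma)/128$. The convex
combination of these three points with the positive weights
$1-\beta-\gamma$, $\beta$ and $\gamma$ is the origin. \EPf

{\bf Proof of Theorem \ref{thm:main}:} Recall that $\Vert u_i - u_j
\Vert^2 = 3$ and $\langle u_i,u_j \rangle = -\frac{1}{2}$ for $i \neq
j$. The following table lists the squared norms of the vertices and
the squared lengths of all edges of $G$, where $i \neq j$. The last
column is calculated from \eqref{eq:coord} with $\epsilon$ replaced by
zero.

\smallskip

\begin{center}
  \begin{tabular}{l|l|r}
    & $P$ & $Q$ at $\epsilon=0$ \\ \hline
    vertex $s_i$ & $10000$ & $10001$ \\
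    vertex $t_i$ & $26900$ & $26945$ \\
    vertex $a_\pm$ & $20000$ & $20025$ \\ \hline
    edge $\{s_i,s_j\}$ & $30000$ & $30000$ \\
    edge $\{s_i,t_j\}$ & $26900$ & $26800$ \\
    edge $\{t_i,t_j\}$ & $32600$ or $40000$ & $32448$ \\
    edge $\{a_\pm,s_i\}$ & $30000$ & $29924$ \\
    edge $\{a_\pm,t_i\}$ & $60900$, $72900$ or $80900$ & $59924$ \\
    edge $\{a_+,a_-\}$ & $40000$ & $0$
  \end{tabular}
\end{center}

\smallskip

Passing to $\epsilon = 1/1000$ changes each entry of the last column
by less than one, and the entry for $\{s_i,s_j\}$ becomes
$3(100-\epsilon)^2 < 30000$. Thus $Q$ is strictly tighter than $P$.
Together with Lemmas \ref{lem:P} and \ref{lem:Q}, this proves the
theorem for $d=4$.

For $d>4$, consider the polytopes
$$ P \times [-2\eta,2\eta]^{d-4} \qquad \text{and} \qquad
Q \times [-\eta,\eta]^{d-4}. $$
Both contain the origin in their interiors, and their common graph is
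the Cartesian product of $G$ with the graph of a cube. Every edge of
the second polytope is strictly shorter than the corresponding edge of
the first. For small $\eta>0$, the strict inequalities between the
vertex norms persist. Finally, Corollary \ref{cor:pos}(b) shows that
there is no counterexample in dimension less than four. \EPf

\end{document}
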